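\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[A tropical atmosphere model with moisture]{A tropical atmosphere model with moisture: well-posedness in the energy space and the optimal relaxation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous Frierson--Majda--Pauluis model of the moist tropical atmosphere, with no diffusion of temperature or moisture. Li and Titi proved that it has unique global strong solutions for $H^1$ data. For unsaturated or saturated data with additional regularity, they obtained the rate $O(\sqrt\ep)$ as the convective adjustment time $\ep$ tends to zero. We prove that both the model and its limiting system are globally well-posed in the energy space $L^2$, and that the relaxation limit holds strongly for all $L^2$ data. For $H^1$ data, with no additional regularity, the rate is $O(\ep)$. If the data are supersaturated, it is $O(\ep|\log\ep|)$ after removal of an initial layer. Both rates are optimal, and $H^1$ cannot be replaced by $H^s$ for any $s<1$. For $H^s$ data, the optimal exponent of the error along particle trajectories is $(1+s)/2$.
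\end{abstract}

\maketitle

\section{Introduction}

\subsection{The two-mode system with moisture}
Frierson, Majda and Pauluis \cite{FMP} derived a model of the tropical atmosphere by projecting the primitive equations on two vertical modes and adding an equation for water vapour. Its viscous version, posed in $\R^2$, is
\begin{align}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p+\nabla\cdot(v\otimes v)=0,\qquad\nabla\cdot u=0,\label{eu}\\
&\partial_tv+(u\cdot\nabla)v-\Delta v+(v\cdot\nabla)u=\nabla(T-q),\label{ev}\\
&\partial_tT+u\cdot\nabla T-a\nabla\cdot v=0,\label{eT}\\
&\partial_tq+u\cdot\nabla q+b\nabla\cdot v=-P.\label{eq}
\end{align}
Here $u$ and $v$ are the barotropic and first baroclinic velocities, $T$ and $q$ are the equivalent temperature and moisture, and $a,b>0$ satisfy $a+b=1$. The precipitation $P$ depends on the convective adjustment time $\ep$ through
\begin{equation}\label{law}
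P=q^+/\ep\quad\text{if }\ep>0;\qquad\quad q\le0,\quad P\ge0,\quad Pq=0\quad\text{if }\ep=0.
\end{equation}
The case $\ep=0$ is called the limiting system.

These are the two systems of Li and Titi \cite{LT}, up to a normalization. Their $T_e,q_e,\ep$ are $1+\alpha$ times our $T,q,\ep$. Moreover $a=\frac{1-\bar Q}{1+\alpha}$ and $b=\frac{\bar Q+\alpha}{1+\alpha}$, so all the parameters allowed in \cite{LT} are covered.

\subsection{Earlier work}
Without viscosity and without the barotropic mode, the limiting system was solved, and the relaxation limit justified, by Majda and Souganidis \cite{MS}. For (\ref{eu})--(\ref{law}), Li and Titi \cite{LT} proved that $H^1$ data generate a unique global strong solution. Under the further assumption that $(\nabla T_0,\nabla q_0)\in L^m$ for some $m>2$, they proved continuous dependence in $L^2$ and, if $q_0\le0$, convergence as $\ep\to0$ at the rate $O(\sqrt\ep)$. To our knowledge these are still the best results for this system.

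A variant with thermal diffusion and a different precipitation law is treated in \cite{CDS}, again for $H^1$ data. For the dry model, see \cite{LTdry,Ye,YZ}. For the two-dimensional Boussinesq system without diffusivity, finite energy solutions are unique by a theorem of Danchin and Paicu \cite{DP}. There the temperature enters the momentum equation without a derivative, and differences of temperatures can be estimated in a space of negative order. Here the force is $\nabla(T-q)$, and the nonlinear law (\ref{law}) is not stable in such spaces.

\subsection{Main results}
Fix an arbitrary time $\TT\in(0,\infty)$, and put $U=(u,v)$ and $Y=(T,q)$. We write $\|f\|_m$ for the norm of $L^m(\R^2)$. The space $L^k(0,\TT;L^m(\R^2))$ is abbreviated to $L^kL^m$, with norm $\|f\|_{k,m}$, and similarly for Sobolev spaces. Initial data $(U_0,Y_0)\in L^2$ are called admissible if $\nabla\cdot u_0=0$ and, when $\ep=0$, also $q_0\le0$.

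\begin{definition}
A weak solution is a triple $(U,Y,P)$ with
$$U\in L^\infty L^2\cap L^2H^1,\qquad Y\in L^\infty L^2,\qquad P\in L^1L^2,$$
which satisfies (\ref{eu})--(\ref{eq}) and the initial condition in the sense of distributions, and (\ref{law}) almost everywhere. Equation (\ref{eu}) is tested with divergence free fields.
\end{definition}

No energy inequality is assumed. Our first result is well-posedness in this class.

\begin{theorem}\label{thm1}
Let $\ep\in[0,1]$. Then the following hold.

(i) All admissible data generate a unique weak solution. It satisfies $(U,Y)\in C([0,\TT];L^2)$ and
\begin{equation}\label{energy}
\frac12\frac d{dt}\Big(\|U\|_2^2+\frac{\|T\|_2^2}a+\frac{\|q\|_2^2}b\Big)+\|\nabla U\|_2^2+\frac1b\int_{\R^2} Pq\,dx=0.
\end{equation}

(ii) If admissible data converge in $L^2$, then $(U,Y)$ converges in $C([0,\TT];L^2)$ and $\nabla U$ converges in $L^2L^2$.

(iii) Let $0<s\le1$. If two admissible data are bounded by $M$ in $H^s$, the difference $(\delta U,\delta Y)$ of the solutions satisfies
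$$\|(\delta U,\delta Y)\|_{\infty,2}+\|\nabla\delta U\|_{2,2}\le C(a,s,\TT,M)\|(\delta U,\delta Y)(0)\|_2^s.$$
\end{theorem}

We turn to the relaxation limit. Let $(U_0,Y_0)\in L^2$ with $\nabla\cdot u_0=0$, and with no sign condition on $q_0$. For $0<\ep\le1$, let $(U_\ep,Y_\ep,P_\ep)$ be the solution with these data. Let $(U,Y,P)$ be the solution of the limiting system with data $(U_0,T_0,\min\{q_0,0\})$. Denote by $X_\ep$ and $X$ the flows of $u_\ep$ and $u$, and set
$$
\ell_\ep=e^{-t/\ep}q_0^+\circ X^{-1},\qquad
\tau_\ep=\begin{cases}\ep&\text{if }q_0\le0\text{ a.e.},\\ \ep(1+|\log\ep|)&\text{otherwise.}\end{cases}
$$
The initial layer $\ell_\ep$ vanishes when $q_0\le0$. We measure the error at fixed points of space and along trajectories, by
\begin{align*}
\mathcal E_\ep={}&\|(U_\ep-U,\ T_\ep-T,\ q_\ep-q-\ell_\ep)\|_{\infty,2}+\|\nabla(U_\ep-U)\|_{2,2},\\
\mathcal L_\ep={}&\|U_\ep-U\|_{\infty,2}+\|X_\ep-X\|_{\infty,\infty}+\|T_\ep\circ X_\ep-T\circ X\|_{\infty,2}\\
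&+\|q_\ep\circ X_\ep-(q+\ell_\ep)\circ X\|_{\infty,2}.
\end{align*}

\begin{theorem}\label{thm2}
(i) If $(U_0,Y_0)\in H^1$, then $\mathcal E_\ep+\mathcal L_\ep\le C\tau_\ep$.

(ii) If $(U_0,Y_0)\in H^s$ with $0<s<1$, then
$$\mathcal L_\ep\le C\tau_\ep^{(1+s)/2},\qquad\mathcal E_\ep\le C\tau_\ep^{s(1+s)/2}.$$

(iii) If only $(U_0,Y_0)\in L^2$, then $\mathcal E_\ep\to0$ as $\ep\to0$, and $\mathcal L_\ep=O(\ep^\gamma)$ for every $\gamma<\frac12$.

In (i) and (ii), $C$ depends only on $a$, $s$, $\TT$ and the stated norm of the data.
\end{theorem}

\begin{theorem}\label{thm3}
(i) Let $q_0\le0$. If $P\equiv0$, then $\mathcal E_\ep=0$ for all $\ep$. Otherwise
$$\liminf_{\ep\to0}\mathcal E_\ep/\ep\ge\TT^{-1/2}\|P\|_{2,2}>0.$$
The second case occurs, for example, if the data are smooth and compactly supported, $q_0=0$ and $\nabla\cdot v_0\not\equiv0$.

(ii) There are smooth compactly supported data, with $q_0^+\not\equiv0$, such that $\min\{\mathcal E_\ep,\mathcal L_\ep\}\ge c\,\ep|\log\ep|$ for some $c>0$ and all small $\ep$.

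(iii) For each $\sigma\in(0,1)$ there are data, with $q_0=0$, that belong to $H^s$ for all $s<\sigma$ and satisfy $\min\{\mathcal E_\ep,\mathcal L_\ep\}\ge c\,\ep^{(1+\sigma)/2}$ for some $c>0$ and all small $\ep$.
\end{theorem}

\begin{remark}
(i) For $H^1$ data with $q_0\le0$, the error $\mathcal E_\ep$ is thus either zero or exactly of order $\ep$. This is the error that is bounded by $C\sqrt\ep$ in \cite{LT}. Neither our rate nor the Lipschitz dependence in Theorem \ref{thm1}(iii) needs the assumption $\nabla Y_0\in L^m$.

(ii) Theorem \ref{thm3}(iii) shows that the exponent $(1+s)/2$ for $\mathcal L_\ep$ cannot be increased for any $s\in[0,1)$. We do not prove that the exponent $s(1+s)/2$ for $\mathcal E_\ep$ is optimal when $s<1$, or that $\gamma=\frac12$ is allowed in Theorem \ref{thm2}(iii). The inviscid problem of \cite{FMP} is not addressed.
\end{remark}

\begin{remark}
We compare the scalars of two solutions along their own trajectories, where (\ref{eq}) becomes a contractive ordinary differential equation. The velocities are compared at fixed points, after subtracting a corrector that accounts for the displacement of the trajectories.

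Several tools come from earlier work. The quantities $w$ and $F$ in (\ref{wF}) are variants of the pseudo baroclinic velocity and the effective flux of \cite{LTdry}. Combining Lagrangian comparison with an $H^{-1}$ bound on the Eulerian difference is in the spirit of Hoff \cite{Hoff}. The treatment of logarithmic losses goes back to Yudovich \cite{Yu}; see also \cite{CL,DP}. Maximal functions were used to compare flows in \cite{CDL}. On each trajectory, the limiting moisture equation is Skorokhod's reflection problem \cite{Sk}.
\end{remark}

Section \ref{sec2} contains lemmas on flows and on the reflection problem. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. The estimates for the heat semigroup are collected in the appendix.

\section{Preliminaries}\label{sec2}

We use freely the Sobolev embeddings, the Ladyzhenskaya inequality $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$, and the boundedness on $L^m$, $1<m<\infty$, of the maximal operator $\mathcal M$, the Leray projector $\mathbb P$, and the operators $K,\nabla K,\nabla^2K$, where
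$$K=(1-\Delta)^{-1}.$$

From \cite{LT} we use only the following existence result. For $\ep\ge0$ and admissible data in $H^1$, there is a global strong solution, with
$$U\in C([0,\TT];H^1)\cap L^2H^2,\qquad Y\in L^\infty H^1,\qquad\partial_t(U,Y)\in L^2L^2.$$
It is a weak solution in our sense, with $P$ defined by (\ref{eq}).

The next lemma is the DiPerna--Lions theory \cite{DL}; see also \cite{CDL}.

\begin{lemma}\label{flow}
Let $u\in L^2H^1$ be divergence free. There is a map $X$, unique up to null sets, such that each $X(t)=X(t,\cdot)$ preserves Lebesgue measure and
$$X(t,x)=x+\int_0^tu(t',X(t',x))\,dt'\quad\text{for a.e. }x.$$
Each $X(t)$ is invertible up to null sets, and the maps $f\mapsto f\circ X(t)$ form a strongly continuous family of unitary operators on $L^2$. For $\phi_0\in L^2$ and $f\in L^1L^2$, the problem $\partial_t\phi+u\cdot\nabla\phi=f$, $\phi(0)=\phi_0$, has a unique solution in $L^\infty L^2$. It is given by $\phi\circ X=\phi_0+\int_0^tf\circ X\,dt'$.
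\end{lemma}

We write $\hat f(t,x)=f(t,X(t,x))$.

\begin{lemma}\label{comp}
Let $X,X'$ be measure preserving maps of $\R^2$, and let $h=\|X-X'\|_\infty$. For $1<m<\infty$ and $0<s\le1$,
$$\|f\circ X-f\circ X'\|_m\le C_mh\|\nabla f\|_m,\qquad\|f\circ X-f\circ X'\|_2\le Ch^s\|f\|_{H^s}.$$
Moreover, $\|f\circ X-f\circ X'\|_2\to0$ as $h\to0$, uniformly for $f$ in a compact subset of $L^2$.
\end{lemma}

\begin{proof}
Outside a null set one has (see \cite{CDL})
$$|f(x)-f(y)|\le C|x-y|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big).$$
This gives the first inequality. The second follows by splitting $f$ at frequency $1/h$. The last assertion follows from the density of $H^1$ in $L^2$.
\end{proof}

For $f\in L^1(0,\TT)$ and $y_0\in\R$, with $y_0\le0$ if $\ep=0$, consider
$$y'=f-P,\qquad y(0)=y_0,$$
where $y$ is absolutely continuous and $(y,P)$ obeys (\ref{law}) with $y$ in place of $q$. Put
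$$\omega_f(\tau)=\sup\Big\{\int_I|f|\,dt:\ I\subset[0,\TT]\text{ an interval},\ |I|\le\tau\Big\}.$$

\begin{lemma}\label{ode}
This problem has a unique solution $y=\Gamma_\ep[y_0,f]$, with the following properties.

(i) $|\Gamma_\ep[y_0,f]-\Gamma_\ep[\bar y_0,\bar f]|(t)\le|y_0-\bar y_0|+\int_0^t|f-\bar f|\,dt'$.

(ii) If $\ep=0$, then $P=f1_{\{y=0\}}$ a.e. If $\ep>0$, then
$$y^+(t)\le y_0^+e^{-t/\ep}+\int_0^te^{-(t-t')/\ep}|f(t')|\,dt'.$$

(iii) Let $0<\ep\le1$. Put $\tau=\ep$ if $y_0\le0$, and $\tau=\ep(1+|\log\ep|)$ otherwise. Then, on $[0,\TT]$,
$$\big|\Gamma_\ep[y_0,f]-\Gamma_0[\min\{y_0,0\},f]-y_0^+e^{-t/\ep}\big|\le\ep y_0^++2\omega_f(\tau).$$
\end{lemma}

\begin{proof}
For $\ep>0$ the equation is Lipschitz in $y$. For $\ep=0$, Skorokhod's formula $y(t)=j(t)-\max_{[0,t]}j^+$, with $j=y_0+\int_0^tf$, gives a solution. In both cases two solutions satisfy $(y-\bar y)(P-\bar P)\ge0$. Hence $|y-\bar y|'\le|f-\bar f|$, which proves (i) and uniqueness. For (ii), use that $y'=0$ a.e. on $\{y=0\}$, and that $(y^+)'\le|f|-y^+/\ep$ when $\ep>0$.

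To prove (iii), call the two solutions $y_\ep$ and $y$, and put $k=y_\ep-y$ and $\ell=y_0^+e^{-t/\ep}$. Then $k(0)=y_0^+$ and $k'=P-y_\ep^+/\ep$, where $P$ belongs to $y$. Where $k<0$ we have $y_\ep<0$, so $k'\ge0$. Thus $k\ge0$. Where $k>y_\ep^+$ we have $y<0$, so $P=0$ and $k'\le0$. Therefore
\begin{equation}\label{kmax}
0\le k(t)\le\max\Big\{k(t_1),\ \max_{[t_1,t]}y_\ep^+\Big\}\qquad(t\ge t_1).
\end{equation}
By (ii), $y_\ep^+\le\ell+\sum_{j\ge0}e^{-j}\omega_f(\ep)\le\ell+2\omega_f(\ep)$. If $y_0\le0$, we conclude by taking $t_1=0$.

If $y_0>0$, then $\ell=\Gamma_\ep[y_0,0]$ and $0=\Gamma_0[0,0]$, so (i) gives $|k-\ell|\le2\omega_f(\tau)$ for $t\le\tau$. For $t\ge\tau$ we have $0\le\ell\le\ep y_0$, and (\ref{kmax}) with $t_1=\tau$ gives $0\le k\le\ep y_0+2\omega_f(\tau)$.
\end{proof}

\section{Global well-posedness in the energy space}\label{sec3}

Unless otherwise stated, $C$ depends only on $a$, $\TT$ and a bound for the $L^2$ norm of the data. No constant depends on $\ep$. For a weak solution we set
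\begin{equation}\label{wF}
\begin{gathered}
D=\nabla\cdot v,\qquad\theta=T-q,\qquad S=D+P,\qquad w=v-\nabla K\theta,\\
W=(u,w),\qquad F=D+\theta=\nabla\cdot w+K\theta,\qquad V=(\nabla U,\theta).
\end{gathered}
\end{equation}
Since $\partial_t\theta+u\cdot\nabla\theta=S$ and $\Delta K=K-1$, the equations give
\begin{gather}
\partial_tW-\Delta W=B(U,V)+L,\qquad L=\big(0,\nabla K(\theta-S)\big),\label{eW}\\
\partial_tF-\Delta F=S-\nabla\cdot(uF)-2\partial_iu_j\,\partial_jv_i,\label{eF}
\end{gather}
where
$$B(U,V)=\big(-\mathbb P(u\cdot\nabla u+v\cdot\nabla v+vD),\ -u\cdot\nabla v-v\cdot\nabla u+\nabla K\nabla\cdot(u\theta)\big).$$
The map $B$ is bilinear in $(U,V)$, and $\|B(U,V)\|_m\le C_m\||U||V|\|_m$ for $1<m<\infty$.

We begin with the estimates that hold for all weak solutions.

\begin{proposition}\label{basic}
Every weak solution is continuous in time with values in $L^2$, satisfies (\ref{energy}), and obeys
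\begin{equation}\label{b1}
\|(U,Y)\|_{\infty,2}+\|V\|_{2,2}+\|S\|_{1,2}+\|W\|_{2,\infty}+\|F\|_{1,4}\le C.
\end{equation}
For $x,x'$ outside a null set, and all $t$,
\begin{align}
|\hat Y(t,x)|&\le C|Y_0(x)|+C\int_0^t|\hat F(t',x)|\,dt',\label{b2}\\
|\hat Y(t,x)-\hat Y(t,x')|&\le C|Y_0(x)-Y_0(x')|+C\int_0^t|\hat F(t',x)-\hat F(t',x')|\,dt'.\label{b3}
\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{flow}, $Y\in C([0,\TT];L^2)$ and, for a.e. $x$,
\begin{equation}\label{lag}
\hat T=T_0+a\int_0^t\hat D\,dt',\qquad\hat q=\Gamma_\ep[q_0,-b\hat D].
\end{equation}
We have $U\in L^2H^1\cap L^4L^4$ and $\partial_tU\in L^2H^{-1}+L^{4/3}L^{4/3}$. So, by mollification in space, $U\in C([0,\TT];L^2)$ and the equations for $U$ may be tested with $U$. The nonlinear terms cancel, leaving $\frac12\frac d{dt}\|U\|_2^2+\|\nabla U\|_2^2=-\int\theta D$. Adding the identities for $\|T\|_2^2$ and $\|q\|_2^2$ that follow from (\ref{lag}), we get (\ref{energy}).

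As $Pq\ge0$, the first two terms of (\ref{b1}) are bounded. Lemma \ref{ode}(ii) gives $\|P\|_{1,2}\le\|q_0^+\|_2+\|D\|_{1,2}$, which bounds the third. It follows that
$$\|L\|_{L^1H^1}+\|B\|_{4/3,4/3}+\|B\|_{1,8/5}\le C,$$
since $U$ is bounded in $L^4L^4\cap L^2L^8$.

Now apply Duhamel's formula to (\ref{eW}). The contributions of $W(0)$ and $L$ to $\|W\|_{2,\infty}$ are bounded by (\ref{h2}). For that of $B$, use $\|e^{t\Delta}\phi\|_\infty\le Ct^{-3/4}\|\phi\|_{4/3}$ and the Hardy--Littlewood--Sobolev inequality in time. Next, $\nabla e^{t\Delta}$ maps $L^2$ and $L^{8/5}$ into $L^4$ with the integrable norms $Ct^{-3/4}$ and $Ct^{-7/8}$. Hence $\|\nabla W\|_{1,4}\le C$, and $\|F\|_{1,4}\le C$.

Finally, insert $\hat D=\hat F-\hat T+\hat q$ in (\ref{lag}). Lemma \ref{ode}(i) and the Gronwall inequality give (\ref{b3}). Comparison with $\Gamma_\ep[0,0]=0$ gives (\ref{b2}) in the same way.
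\end{proof}

In general we have no bound for $v$ in $L^2L^\infty$, or for $\nabla u$ in $L^1L^\infty$. The next proposition is a substitute. It is important that the factor in front of $N$ can be made small.

\begin{proposition}\label{split}
Let the data lie in a compact set $\mathcal K\subset L^2$, and let $0<\kappa\le1$ and $N\ge1$. There are decompositions $v=v^\flat+v^\sharp$, $u=u^\flat+u^\sharp$ and $F=F^\flat+F^\sharp$ such that
\begin{gather}
\|v^\flat\|_{2,\infty}\le C\kappa\sqrt N+C_\kappa,\qquad\|\nabla u^\flat\|_{1,\infty}+\|\nabla F^\flat\|_{1,2}\le C\kappa N+C_\kappa,\label{flat}\\
\|v^\sharp\|_{\infty,4}+\|u^\sharp\|_{4/3,\infty}+\|\nabla u^\sharp\|_{4/3,2}+\|F^\sharp\|_{4/3,2}\le C_\kappa e^{-N/5}.\label{sharp}
\end{gather}
Here $C$ is independent of $\kappa$ and $N$, while $C_\kappa$ may also depend on $\kappa$ and $\mathcal K$.
\end{proposition}

\begin{proof}
By compactness, $Y_0$ is the sum of a function of $L^2$ norm at most $\kappa$ and a function of $L^4$ norm at most $C_\kappa$. By (\ref{b2}) and $\|F\|_{1,4}\le C$, we have $|\theta|\le f_1+f_2$ with $f_i\ge0$, $\|f_1\|_{\infty,2}\le C\kappa$ and $\|f_2\|_{\infty,4}\le C_\kappa$. Put $\theta^{(i)}=\theta f_i/(f_1+f_2)$, with $0/0=0$.

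Let $v^\sharp$ be the part of $\nabla K\theta^{(1)}$ with frequencies larger than $e^N$, and let $v^\flat=v-v^\sharp$. Then $\|v^\sharp\|_4\le C\|v^\sharp\|_{H^{1/2}}\le Ce^{-N/2}$. By the Cauchy--Schwarz inequality in Fourier space, the rest of $\nabla K\theta^{(1)}$ is bounded pointwise by $C\kappa\sqrt N$. Also $\|\nabla K\theta^{(2)}\|_\infty\le C\|\theta^{(2)}\|_4$ and $\|w\|_{2,\infty}\le C$. This proves the bounds for $v^\flat$ and $v^\sharp$.

Split $B=B^\flat+B^\sharp$ according to $U=(u,v^\flat)+(0,v^\sharp)$. Then
$$\|W(0)\|_2+\|B^\flat+L\|_{1,2}\le C\kappa\sqrt N+C_\kappa,\qquad\|B^\sharp\|_{2,4/3}\le Ce^{-N/2}.$$
With $H_N(t)=1_{\{t>e^{-N}\}}e^{t\Delta}$, define
$$W^\flat(t)=H_N(t)W(0)+\int_0^tH_N(t-t')(B^\flat+L)(t')\,dt',\qquad W^\sharp=W-W^\flat.$$
By (\ref{h3}),
$$\|\nabla W^\flat\|_{1,\infty}+\|\nabla^2W^\flat\|_{1,2}\le C\kappa N+C_\kappa\sqrt N\le C\kappa N+C_\kappa.$$
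By (\ref{h1}), $\|e^{t\Delta}\phi\|_\infty+\|\nabla e^{t\Delta}\phi\|_2$ is bounded both by $Ct^{-1/2}\|\phi\|_2$ and by $Ct^{-3/4}\|\phi\|_{4/3}$. We use the first bound for $e^{t\Delta}-H_N(t)$, and the second for $B^\sharp$. The norm of $t^{-1/2}$ in $L^{4/3}(0,e^{-N})$ is $Ce^{-N/4}$, so
$$\|W^\sharp\|_{4/3,\infty}+\|\nabla W^\sharp\|_{4/3,2}\le C_\kappa\sqrt Ne^{-N/4}+Ce^{-N/2}\le C_\kappa e^{-N/5}.$$
Write $W^\flat=(u^\flat,w^\flat)$ and $W^\sharp=(u^\sharp,w^\sharp)$. It remains to set $F^\flat=\nabla\cdot w^\flat+K\theta$ and $F^\sharp=\nabla\cdot w^\sharp$.
\end{proof}

We now compare two weak solutions, indexed by $i=1,2$, with parameters $\ep_i\in[0,1]$ and flows $X_i$. We write $\delta f=f_1-f_2$ and $\hat f_i=f_i\circ X_i$, and put
$$\Phi=X_2\circ X_1^{-1},\qquad\tilde f=f\circ\Phi,\qquad h(t)=\|X_1(t)-X_2(t)\|_\infty.$$
Both $\Phi$ and $\Phi^{-1}$ preserve measure and lie within distance $h$ of the identity. By (\ref{b1}), $h\le C$. Define the defect $r$ and the function $R$ by
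$$r\circ X_1=\Gamma_{\ep_1}[q_1(0),-b\hat D_2]-\hat q_2,\qquad R(t)=\|\delta T(0)\|_2+\int_0^t\|D_1-\tilde D_2\|_2\,dt'.$$
By (\ref{lag}) and Lemma \ref{ode}(i),
\begin{equation}\label{R}
\|T_1-\tilde T_2\|_2+\|q_1-\tilde q_2-r\|_2\le R.
\end{equation}
The corrector $g$ and the corrected difference $\xi$ are
$$\psi=\tilde\theta_2-\theta_2,\qquad g=\nabla K\psi,\qquad z=\delta v-g,\qquad\xi=(\delta u,z).$$
Since $\int\psi\phi=\int\theta_2(\phi\circ\Phi^{-1}-\phi)$, Lemma \ref{comp} and duality give, for $2\le m<\infty$,
\begin{equation}\label{g}
\|K\psi\|_m+\|g\|_m\le C_mh\|\theta_2\|_m.\qquad\text{Also,}\quad\|g\|_{H^1}\le C\|\psi\|_2\le C.
\end{equation}
We shall estimate the distance
$$\mathcal D=\sup_{0\le t\le\TT}\big(\|\xi\|_2+h+R\big)+\|\nabla\xi\|_{2,2}.$$
By (\ref{R}) and (\ref{g}), it satisfies
\begin{gather}
\|\delta U\|_{\infty,2}+\sup h+\|(T_1-\tilde T_2,\ q_1-\tilde q_2-r)\|_{\infty,2}\le C\mathcal D,\label{DL}\\
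\|(\delta U,\delta T,\delta q-r)\|_{\infty,2}+\|\nabla\delta U\|_{2,2}\le C\mathcal D+C\|\tilde Y_2-Y_2\|_{\infty,2}.\label{DE}
\end{gather}

\begin{proposition}\label{stab}
Let $s\in[0,1]$, let $r=r'+r''$ be any decomposition, and put
$$\eta=\|\delta U(0)\|_2+\|\delta T(0)\|_2+\|r'\|_{2,2}+\|r''\|_{L^{2/(1+s)}H^s}.$$

(i) If both data lie in a compact set $\mathcal K\subset L^2$ and $\eta\le1$, then $\mathcal D\le C_{\gamma,\mathcal K}\,\eta^\gamma$ for every $\gamma\in(0,1)$.

(ii) If, for some $m\in(2,4]$, both solutions satisfy
\begin{equation}\label{reg}
\|v\|_{2,\infty}+\|\nabla u\|_{1,\infty}+\|\nabla F\|_{1,2}+\|\theta\|_{\infty,m}\le M,
\end{equation}
then $\mathcal D\le C_{m,M}\,\eta$.
\end{proposition}

\begin{proof}
In case (i), apply Proposition \ref{split} to both solutions, and put $\beta=C_\kappa e^{-N/10}$ with a sufficiently large $C_\kappa$. In case (ii), take all the $\sharp$ parts to be zero, put $N=1$ and $\beta=0$, and let $C$ depend also on $m$ and $M$. Define
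\begin{align*}
\mu=1+\sum_{i=1}^2\Big(&\|U_i\|_4^4+\|\nabla u_i\|_2^2+\|S_i\|_2+\|u_i\|_\infty^2+\|v_i^\flat\|_\infty^2\\
&+\sqrt N\|v_i^\flat\|_\infty+\|\nabla u_i^\flat\|_\infty+\|\nabla F_i^\flat\|_2\Big).
\end{align*}
By (\ref{b1}), (\ref{flat}) and (\ref{reg}),
\begin{equation}\label{mu}
\int_0^\TT\mu\,dt\le C\kappa N+C_\kappa\quad\text{in case (i)},\qquad\int_0^\TT\mu\,dt\le C\quad\text{in case (ii)}.
\end{equation}
Let $A=|U_1|+|U_2|$ and $J(t)=\sup_{[0,t]}\|\xi\|_2^2+\int_0^t\|\nabla\xi\|_2^2\,dt'$. Note that $\|\xi\|_2\le C$ and $\xi(0)=\delta U(0)$.

\textbf{Step 1. The velocities.} Put $\rho=\theta_1-\tilde\theta_2$, so that $\delta\theta=\rho+\psi$. Since $\Delta g+\nabla\psi=g$,
$$\partial_tz-\Delta z=-\delta(u\cdot\nabla v+v\cdot\nabla u)+(g+\nabla\rho)-\nabla K\partial_t\psi.$$
By Lemma \ref{flow}, $\partial_t\tilde\theta_2+u_1\cdot\nabla\tilde\theta_2=\tilde S_2$. Hence
$$\partial_t\psi=-\nabla\cdot(u_1\psi+\theta_2\delta u)+\tilde S_2-S_2.$$
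In particular $\partial_t\xi\in L^2H^{-1}+L^{4/3}L^{4/3}+L^1L^2$, and we may test the equations for $\xi$ with $\xi$. This gives
$$\frac12\frac d{dt}\|\xi\|_2^2+\|\nabla\xi\|_2^2=I_1+I_2+I_3.$$
Here $I_1$ collects the quadratic terms of both momentum equations, $I_2$ comes from $g+\nabla\rho$, and $I_3$ comes from $\partial_t\psi$.

In $I_1$, integrate by parts every term except $\delta(v\cdot\nabla u)=v_1\cdot\nabla\delta u+\delta v\cdot\nabla u_2$, and substitute $\delta v=z+g$. We get
$$|I_1|\le C\int\big(A|\xi||\nabla\xi|+|\nabla u_2||\xi|^2+A|g||\nabla\xi|+|\nabla u_2||g||z|\big)dx.$$
By (\ref{g}) and the Ladyzhenskaya inequality,
\begin{gather*}
\|Ag\|_2\le C\sqrt\mu\,h+C\sum_i\|v_i^\sharp\|_4,\\
\int|\nabla u_2||g||z|\,dx\le C\mu h\|\xi\|_2+C\|\nabla u_2^\sharp\|_2\|\nabla\xi\|_2^{1/2}.
\end{gather*}
The Ladyzhenskaya and Young inequalities now give
$$|I_1|\le\tfrac16\|\nabla\xi\|_2^2+C\mu(\|\xi\|_2^2+h^2)+C\sum_i\|v_i^\sharp\|_4^2+C\|\nabla u_2^\sharp\|_2^{4/3}.$$

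Next, $I_2=\int g\cdot z-\int(\rho+r)\nabla\cdot z+\int r\,\nabla\cdot z$. By (\ref{R}), $\|\rho+r\|_2\le R$. By interpolation, $|\int r''\nabla\cdot z|\le C\|r''\|_{H^s}\|z\|_2^s\|\nabla z\|_2^{1-s}$. Therefore
$$|I_2|\le\tfrac16\|\nabla\xi\|_2^2+C(\|\xi\|_2^2+h^2+R^2+\|r'\|_2^2)+C\|r''\|_{H^s}^{\frac2{1+s}}\|\xi\|_2^{\frac{2s}{1+s}}.$$

For $I_3$, let $\zeta=\nabla K\nabla\cdot z$, so that $\|\zeta\|_2\le\|z\|_2$ and $\|\nabla\zeta\|_2\le\|\nabla z\|_2$. Then
$$I_3=\int\psi\,u_1\cdot\zeta+\int\theta_2\,\delta u\cdot\zeta+\int(\tilde S_2-S_2)K\nabla\cdot z.$$
The second integral is bounded by $C\|\delta u\|_4\|\zeta\|_4\le C\|\xi\|_2\|\nabla\xi\|_2$. After a change of variables, Lemma \ref{comp} bounds the third by $Ch\|S_2\|_2\|\zeta\|_2$. The first equals
$$\int\theta_2\big[(u_1\circ\Phi^{-1}-u_1)\cdot(\zeta\circ\Phi^{-1})+u_1\cdot(\zeta\circ\Phi^{-1}-\zeta)\big]dx,$$
and so it is bounded by $C(\mu h+\|u_1^\sharp\|_\infty)\|\xi\|_2+C\sqrt\mu\,h\|\nabla\xi\|_2$. Hence
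$$|I_3|\le\tfrac16\|\nabla\xi\|_2^2+C\mu(\|\xi\|_2^2+h^2)+C\|u_1^\sharp\|_\infty.$$

Now integrate in time. By (\ref{sharp}), the $\sharp$ terms contribute at most $\beta^2$. The term with $r''$ contributes at most $C\eta^{2/(1+s)}J^{s/(1+s)}$, which is absorbed by the Young inequality. We obtain
\begin{equation}\label{J}
J(t)\le C(\eta^2+\beta^2)+C\int_0^t\mu\,(J+h^2+R^2)\,dt'.
\end{equation}

\textbf{Step 2. The scalars.} We have $\nabla\cdot g=K\psi-\psi$ and $D_2-\tilde D_2=F_2-\tilde F_2+\psi$. When these are added, $\psi$ cancels:
$$D_1-\tilde D_2=\nabla\cdot z+K\psi+F_2-\tilde F_2.$$
By Lemma \ref{comp}, $\|F_2-\tilde F_2\|_2\le C\mu h+2\|F_2^\sharp\|_2$. With $H(t)=\int_0^t\mu h\,dt'$, it follows that
\begin{equation}\label{R2}
R\le C(\eta+\beta+\sqrt J+H).
\end{equation}

\textbf{Step 3. The flows.} The equations for $X_1$ and $X_2$ give
$$h(t)\le\int_0^t\big(\|\delta u\|_\infty+\mu h+2\|u_2^\sharp\|_\infty\big)dt'.$$
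To estimate $\delta u$, write
$$\delta u(t)=e^{t\Delta}\delta u(0)-\int_0^te^{(t-t')\Delta}\mathbb P\nabla\cdot(G+G^\flat+G^\sharp)\,dt',$$
where $|G|\le CA|\xi|$, $G^\flat=v_1^\flat\otimes g+g\otimes v_2^\flat$, and $G^\sharp$ is defined in the same way with $v_i^\sharp$. By (\ref{h1}), the operator $e^{t\Delta}\mathbb P\nabla\cdot$ maps $L^k$ into $L^\infty$ with norm $C_kt^{-1/2-1/k}$. This is integrable in time if $2<k<\infty$. We bound the contribution of each term to $\int_0^t\|\delta u\|_\infty dt'$.

The initial datum contributes at most $C\eta$. Since $\|G\|_4\le C\|A\|_8\|\xi\|_{H^1}$ and $\|A\|_{2,8}\le C$, the term $G$ contributes at most $C\sqrt J$. Since $\|G^\sharp\|_3\le C\sum_i\|v_i^\sharp\|_4\|g\|_{12}$, the term $G^\sharp$ contributes at most $\beta$.

In case (ii), (\ref{g}) gives $\|G^\flat\|_m\le C\mu h$, so $G^\flat$ contributes at most $CH$. In case (i), split $e^{t\Delta}$ into $H_N(t)$ and the rest. By (\ref{h3}), the first part contributes at most $C\sqrt N\int_0^t\|G^\flat\|_2\,dt'\le CH$. The rest contributes at most $Ce^{-N/4}\|G^\flat\|_{1,4}\le C_\kappa\sqrt Ne^{-N/4}\le\beta$. In both cases,
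\begin{equation}\label{h}
h\le C(\eta+\beta+\sqrt J+H).
\end{equation}

\textbf{Step 4. Conclusion.} Let $\mathcal Y=\eta^2+\beta^2+J+H^2$. By (\ref{R2}) and (\ref{h}), $h^2+R^2\le C\mathcal Y$, and so $(H^2)'=2\mu hH\le C\mu\mathcal Y$. Together with (\ref{J}), this gives
$$\mathcal Y(t)\le C(\eta^2+\beta^2)+C\int_0^t\mu\mathcal Y\,dt'.$$
The Gronwall inequality and (\ref{mu}) prove (ii). In case (i) they give
$$\mathcal D\le C_\kappa\big(\eta+e^{-N/10}\big)e^{C_0\kappa N},$$
with $C_0$ independent of $\kappa$ and $N$. Choose $\kappa$ so that $10C_0\kappa\le1-\gamma$. If $\eta>0$, take $N=1+10|\log\eta|$. If $\eta=0$, let $N\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(i) and (ii)}]
If $\ep_1=\ep_2$, Lemma \ref{ode}(i) gives $\|r\|_{\infty,2}\le\|\delta q(0)\|_2$. Taking $r''=0$, we have
\begin{equation}\label{etadata}
\eta\le C\|(\delta U,\delta Y)(0)\|_2.
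\end{equation}
For equal data, Proposition \ref{stab}(i) gives $\mathcal D=0$, and uniqueness follows. For a convergent sequence of data, let solution $2$ be the one with the limiting data. The set $\{Y_2(t):0\le t\le\TT\}$ is compact in $L^2$, so (ii) follows from Proposition \ref{stab}(i), (\ref{DE}) and Lemma \ref{comp}.

For existence, mollify the data, which preserves admissibility, and let $(U_n,Y_n,P_n)$ be the strong solutions, with flows $X_n$. The mollified data lie in a compact subset of $L^2$. By Proposition \ref{stab}(i), (\ref{DL}) and (\ref{etadata}), the sequences $U_n$ and $Y_n\circ X_n$ converge in $C([0,\TT];L^2)$, to limits $U$ and $\hat Y$. Also $\|X_n-X\|_{\infty,\infty}\to0$ for some $X$. By (\ref{b1}), $U\in L^2H^1$.

Each $X(t)$ preserves measure, being a uniform limit of such maps. By Lemma \ref{comp}, $u_n\circ X_n\to u\circ X$ in $L^1L^2$, so $X$ is the flow of $u$. Put $Y=\hat Y\circ X^{-1}\in C([0,\TT];L^2)$. Then, uniformly in $t$,
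$$\|Y_n-Y\|_2\le\|Y_n\circ X_n-\hat Y\|_2+\|Y\circ X-Y\circ X_n\|_2\to0.$$
If $\ep>0$, it follows that $P_n\to q^+/\ep$. If $\ep=0$, then $0\le P_n\le|D_n|$ by Lemma \ref{ode}(ii), so a subsequence converges weakly in $L^2L^2$ to some $P\ge0$. Moreover $q\le0$ and $\iint Pq=\lim\iint P_nq_n=0$, which gives (\ref{law}). These convergences allow us to pass to the limit in (\ref{eu})--(\ref{eq}). The other assertions of (i) are in Proposition \ref{basic}.
\end{proof}

Any positive amount of Sobolev regularity removes the loss in Proposition \ref{stab}(i).

\begin{proposition}\label{Hs}
Let the data belong to $H^s$, $0<s\le1$. Then (\ref{reg}) holds for some $m=m(s)\in(2,4]$, and $\|\partial_tF-\Delta F\|_{L^1H^{s-1}}\le M$. Here $M$ depends only on $a,s,\TT$ and the $H^s$ norm of the data.
\end{proposition}

\begin{proof}
Put $\sigma=s$ if $s<1$, and $\sigma=\frac34$ if $s=1$. Let $m=\min\{4,\frac2{1-\sigma}\}$, so that $H^\sigma\subset L^m$. All the bounds below depend only on the stated quantities. By (\ref{b1}) and (\ref{b2}), $\theta\in L^\infty L^m$. Hence $v=w+\nabla K\theta\in L^2L^\infty$.

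The embeddings $L^{2/(2-\sigma)}\subset H^{\sigma-1}$ and $H^\sigma\subset L^{2/(1-\sigma)}$ give
$$\|B\|_{H^{\sigma-1}}\le C\|U\|_{H^\sigma}\|V\|_2\le C(1+\|W\|_{H^\sigma})\|V\|_2.$$
For strong solutions, (\ref{eW}) therefore implies
$$\frac d{dt}\|W\|_{H^\sigma}^2+\|\nabla W\|_{H^\sigma}^2\le C(1+\|V\|_2^2+\|L\|_{H^1})(1+\|W\|_{H^\sigma}^2).$$
Thus $W$ is bounded in $L^\infty H^\sigma\cap L^2H^{1+\sigma}$. By mollification of the data and Theorem \ref{thm1}(ii), the same bound holds for weak solutions.

It follows that $V\in L^2L^m$ and $B\in L^1L^m$. Since $u_0\in L^m$ and $m>2$, Duhamel's formula and (\ref{h1}) give $\nabla u\in L^1L^\infty$.

Next, $F=\nabla\cdot w+K\theta\in L^2H^\sigma$, and
$$\|uF\|_{H^\sigma}\le C\|u\|_{H^{1+\sigma}}\|F\|_{H^\sigma},\qquad\|\partial_iu_j\,\partial_jv_i\|_{H^{\sigma-1}}\le C\|\nabla u\|_{H^\sigma}\|\nabla v\|_2.$$
So the right-hand side of (\ref{eF}) lies in $L^1H^{\sigma-1}$. Also $F(0)\in H^{s-1}$. The bound $\|\nabla e^{t\Delta}\phi\|_2\le Ct^{-1+\sigma/2}\|\phi\|_{H^{\sigma-1}}$ now gives $\nabla F\in L^1L^2$. This completes the proof if $s<1$.

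If $s=1$, the same bound gives $\nabla F\in L^{3/2}L^2$, because $t^{-5/8}\in L^{3/2}(0,\TT)$. By interpolation $u\in L^4H^{5/4}\subset L^4L^\infty$, so $\nabla\cdot(uF)=u\cdot\nabla F\in L^1L^2$. Since $m=4$, we also have $\partial_iu_j\,\partial_jv_i\in L^1L^2$. Hence the right-hand side of (\ref{eF}) lies in $L^1L^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(iii)}]
By Proposition \ref{Hs}, the maps $X_i(t)$ and their inverses are uniformly Lipschitz. Fix $t$. The measure preserving map $\Psi=X_2(t)^{-1}\circ X_1(t)$ lies within distance $Ch(t)$ of the identity, and $\|\tilde Y_2-Y_2\|_2=\|\hat Y_2-\hat Y_2\circ\Psi\|_2$. We use (\ref{b3}) with $x'=\Psi(x)$, and then Lemma \ref{comp}, to obtain
\begin{equation}\label{shift}
\|(\tilde Y_2-Y_2)(t)\|_2\le Ch(t)^s\|Y_2(0)\|_{H^s}+Ch(t)\|\nabla F_2\|_{1,2}\le Ch(t)^s.
\end{equation}
This estimate does not require $\ep_1=\ep_2$. The claim follows from it, together with (\ref{DE}), (\ref{etadata}) and Proposition \ref{stab}(ii).
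\end{proof}

\section{Strong convergence of the relaxation limit}\label{sec4}

By Lemma \ref{ode}(iii), the defect is controlled by integrals of $|\hat D|$ over short time intervals. The supremum over these intervals is taken separately on each trajectory, so a maximal estimate is needed.

\begin{proposition}\label{max}
Let the data belong to $H^s$, $0\le s\le1$. For $0<\tau\le1$, the function $\Omega_\tau(x)=\omega_{\hat D(\cdot,x)}(\tau)$ satisfies
$$\|\Omega_\tau\|_2\le C\tau^{(1+s)/2},$$
where $C$ depends only on $a,s,\TT$ and the $H^s$ norm of the data.
\end{proposition}

\begin{proof}
If $s=0$, use the Cauchy--Schwarz inequality and $\|\hat D\|_{2,2}\le C$. Let $s>0$, and write $\hat D=\hat F-\hat\theta$. By (\ref{b2}), $\sup_t|\hat\theta(t,\cdot)|$ is bounded in $L^2$, so $\hat\theta$ contributes at most $C\tau$.

Put $f=\partial_tF-\Delta F$, which is bounded in $L^1H^{s-1}$ by Proposition \ref{Hs}. For a.e. $x$,
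$$|X(t,x)-X(t',x)|\le\|u\|_{2,\infty}|t-t'|^{1/2}.$$
Hence Duhamel's formula and Lemma \ref{point} give
$$|\hat F(t,x)|\le Ct^{-\frac{1-s}2}(\mathcal NF(0))(x)+C\int_0^t(t-t')^{-\frac{1-s}2}(\mathcal Nf(t'))(X(t',x))\,dt'.$$
If $|I|\le\tau$, then $\int_{I\cap(t',\infty)}(t-t')^{-(1-s)/2}dt\le2\tau^{(1+s)/2}$ for every $t'$. Therefore
$$\sup_{|I|\le\tau}\int_I|\hat F(t,x)|\,dt\le C\tau^{\frac{1+s}2}\Big[(\mathcal NF(0))(x)+\int_0^\TT(\mathcal Nf(t'))(X(t',x))\,dt'\Big].$$
Since $X(t')$ preserves measure, the $L^2$ norm of the bracket is at most $C\|F(0)\|_{H^{s-1}}+C\|f\|_{L^1H^{s-1}}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let the data belong to $H^s$, $0\le s\le1$. Note that $q_0^+$ and $\min\{q_0,0\}$ are bounded in $H^s$. Take the solution with parameter $\ep$ as solution $1$, and the solution of the limiting system as solution $2$. Then $\delta U(0)=0$, $\delta T(0)=0$, and
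$$r\circ X_\ep=\Gamma_\ep[q_0,-b\hat D]-\Gamma_0[\min\{q_0,0\},-b\hat D].$$
Choose $r''=\tilde\ell_\ep=e^{-t/\ep}q_0^+\circ X_\ep^{-1}$ and $r'=r-r''$. By Lemma \ref{ode}(iii) and Proposition \ref{max},
$$\|r'\|_{\infty,2}\le\ep\|q_0^+\|_2+2\|\Omega_{\tau_\ep}\|_2\le C\tau_\ep^{(1+s)/2}.$$
The flows preserve measure, and for $s>0$ they are uniformly bi-Lipschitz. Hence $\|r''(t)\|_{H^s}\le Ce^{-t/\ep}$, and $\|r''\|_{L^{2/(1+s)}H^s}\le C\ep^{(1+s)/2}$. We conclude that
$$\eta\le C\tau_\ep^{(1+s)/2}.$$
By (\ref{DL}) and (\ref{DE}),
\begin{align*}
\mathcal L_\ep&\le C\mathcal D+\|r'\|_{\infty,2},\\
\mathcal E_\ep&\le C\mathcal D+\|r'\|_{\infty,2}+C\|\tilde Y-Y\|_{\infty,2}+\|\tilde\ell_\ep-\ell_\ep\|_{\infty,2}.
\end{align*}

If $s>0$, Propositions \ref{stab}(ii) and \ref{Hs} give $\mathcal D\le C\tau_\ep^{(1+s)/2}$. By (\ref{shift}) and Lemma \ref{comp}, the last two terms above are at most $C\mathcal D^s$. This proves (i) and (ii).

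If $s=0$, Proposition \ref{stab}(i) gives $\mathcal D=O(\ep^\gamma)$ for all $\gamma<\frac12$. The functions $Y(t)$ and $q_0^+\circ X(t)^{-1}$ range over compact subsets of $L^2$, so the last two terms tend to zero by Lemma \ref{comp}. This proves (iii).
\end{proof}

\section{Optimality of the convergence rates}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
\textbf{(i) Data with $q_0\le0$.} If $P\equiv0$, the limiting solution also satisfies (\ref{law}) for every $\ep>0$, because $q^+=0$. Uniqueness then gives $\mathcal E_\ep=0$.

In general, since $q\le0$ and $\ell_\ep=0$,
\begin{equation}\label{low}
\min\{\mathcal E_\ep,\mathcal L_\ep\}\ge\|q_\ep^+\|_{\infty,2}\ge\ep\,\TT^{-1/2}\|P_\ep\|_{2,2}.
\end{equation}
Theorem \ref{thm2}(iii) and equation (\ref{eq}) show that $P_\ep\to P$ in the sense of distributions. The lower bound follows from the lower semicontinuity of the norm.

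Suppose that the data are smooth and compactly supported, $q_0=0$ and $P\equiv0$. Then $b\int_0^t\hat D\,dt'=-\hat q\ge0$. The solution is strong, so $\hat D\in C([0,\TT];L^2)$. Dividing by $t$ and letting $t\to0$, we get $\nabla\cdot v_0\ge0$. Since $\int\nabla\cdot v_0=0$, this forces $\nabla\cdot v_0\equiv0$.

\textbf{Radial solutions.} For (ii) and (iii) we take $u_0=0$, $T_0=q_0$ radial, and $v_0$ a radial multiple of $x$. The system is invariant under rotations and reflections. By uniqueness, $u_\ep$ and $u$ are therefore radial multiples of $x$. Being divergence free and square integrable, they vanish, and both flows are the identity. Thus $\partial_t\theta_\ep=S_\ep$ and, by (\ref{eF}), $\partial_tF_\ep-\Delta F_\ep=S_\ep$. As $\theta_\ep(0)=0$, we get
\begin{equation}\label{rad}
D_\ep(t)=e^{t\Delta}D_0+\int_0^t\big(e^{(t-t')\Delta}-1\big)S_\ep(t')\,dt',\qquad D_0=\nabla\cdot v_0.
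\end{equation}
Fix a radial function $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le2$.

\textbf{(ii) Supersaturated data.} Take $v_0=\chi x/2$ and $T_0=q_0=\chi/8$. Since $S_\ep\in L^1L^2$, Duhamel's formula gives $F_\ep\in L^1L^\infty$. By (\ref{b2}), $D_\ep\in L^1L^\infty$ as well. Lemma \ref{ode}(ii) gives $\int_0^t\|P_\ep\|_\infty\le\frac18+\int_0^t\|D_\ep\|_\infty$, so (\ref{rad}) implies
$$\|D_\ep(t)-e^{t\Delta}D_0\|_\infty\le\frac14+4\int_0^t\|D_\ep\|_\infty\,dt'.$$
By the Gronwall inequality, $D_\ep$ is bounded uniformly in $\ep$. As $D_0=1$ for $|x|\le1$, there is $t_0\in(0,\TT]$, independent of $\ep$, such that
$$\tfrac12\le D_\ep\le\tfrac32\qquad\text{for }|x|\le1,\ t\le t_0.$$

The limit $D$ obeys the same bounds. By Lemma \ref{ode}(ii), $P=-bD1_{\{q=0\}}$, and $P\ge0$, so $P=0$ in this region. There $aq+bT$ is constant in time and equals $b/8$.

Fix $|x|\le1$. As long as $q_\ep(t,x)>0$ and $t\le t_0$,
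$$\tfrac18e^{-t/\ep}-2\ep\le q_\ep\le\tfrac18e^{-t/\ep}-\tfrac{b\ep}2(1-e^{-t/\ep}).$$
So, for small $\ep$, $q_\ep$ first vanishes at a time $t_*$ with $\ep\log\frac1{16\ep}\le t_*<t_0$. It is negative on $(t_*,t_0]$, because $D_\ep>0$. At time $t_0$ we therefore have $q_\ep=-b\int_{t_*}^{t_0}D_\ep$ and $T_\ep=\frac18+a\int_0^{t_0}D_\ep$, and hence
$$a(q_\ep-q)+b(T_\ep-T)=ab\int_0^{t_*}D_\ep\,dt\ge\frac{ab}2\,\ep\log\frac1{16\ep}.$$
Since $\ell_\ep(t_0)$ is exponentially small, this proves (ii).

\textbf{(iii) Rough data.} Take $T_0=q_0=0$ and $v_0=-\chi|x|^{\sigma-2}x$. Then $v_0\in H^s$ for $s<\sigma$, and $D_0=-\sigma\chi|x|^{\sigma-2}$ up to a bounded function. The heat kernel is positive, and
$$e^{t\Delta}(\chi|x|^{\sigma-2})\ge c\,\ep^{\sigma/2-1}\qquad\text{for }|x|\le\sqrt\ep,\quad\ep/2\le t\le\ep.$$
Hence $-\int_0^\ep e^{t\Delta}D_0\,dt\ge c\,\ep^{\sigma/2}$ for $|x|\le\sqrt\ep$ and small $\ep$. By (\ref{b1}), the integral term in (\ref{rad}) is bounded in $L^\infty L^2$. Consequently
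$$\Big\|\Big(-\int_0^\ep D_\ep\,dt\Big)^+\Big\|_2\ge c\,\ep^{(1+\sigma)/2}-C\ep.$$
On the other hand, (\ref{eq}) gives $-b\int_0^\ep D_\ep\,dt=q_\ep(\ep)+\frac1\ep\int_0^\ep q_\ep^+\,dt$. The positive part of the right-hand side has $L^2$ norm at most $2\|q_\ep^+\|_{\infty,2}$. The claim follows from (\ref{low}).
\end{proof}

\section{Appendix}

This appendix proves the estimates for the heat semigroup that were used above. They are of a standard type. Recall that, for $1\le k\le m\le\infty$,
\begin{equation}\label{h1}
\|\nabla^je^{t\Delta}\phi\|_m\le Ct^{-\frac j2-\frac1k+\frac1m}\|\phi\|_k.
\end{equation}

\begin{lemma}
For $\phi\in L^2(\R^2)$ and $N\ge1$,
\begin{gather}
\int_0^\infty\|e^{t\Delta}\phi\|_\infty^2\,dt\le C\|\phi\|_2^2,\label{h2}\\
\int_0^\TT1_{\{t>e^{-N}\}}\big(\|\nabla e^{t\Delta}\phi\|_\infty+\|\nabla^2e^{t\Delta}\phi\|_2\big)dt\le C\sqrt N\|\phi\|_2.\label{h3}
\end{gather}
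\end{lemma}

\begin{proof}
Let $f$ be the modulus of the Fourier transform of $\phi$. The left-hand side of (\ref{h2}) is at most
$$C\iint\frac{f(k)f(k')}{|k|^2+|k'|^2}\,dk\,dk'.$$
Since $\int_{\R^2}|k'|^{-1}(|k|^2+|k'|^2)^{-1}dk'=\pi^2|k|^{-1}$, Schur's test gives (\ref{h2}).

Next, $\sqrt t\|\nabla e^{t\Delta}\phi\|_\infty\le C\|e^{t\Delta/2}\phi\|_\infty$. By (\ref{h2}) and Plancherel's theorem,
$$\int_0^\infty t\big(\|\nabla e^{t\Delta}\phi\|_\infty^2+\|\nabla^2e^{t\Delta}\phi\|_2^2\big)dt\le C\|\phi\|_2^2.$$
The Cauchy--Schwarz inequality gives (\ref{h3}), because $\int_0^\TT1_{\{t>e^{-N}\}}t^{-1}dt\le CN$.
\end{proof}

\begin{lemma}\label{point}
Let $0<s\le1$ and $\lambda>0$. For $\phi\in H^{s-1}(\R^2)$, put
$$\mathcal N\phi=\mathcal M\phi_1,\qquad\phi_1=\big(1+(-\Delta)^{\frac{1-s}2}\big)^{-1}\phi.$$
Then $\|\mathcal N\phi\|_2\le C\|\phi\|_{H^{s-1}}$. Moreover, for $0<t\le\TT$ and $|x-y|\le\lambda\sqrt t$,
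$$|e^{t\Delta}\phi(y)|\le C(s,\lambda,\TT)\,t^{-\frac{1-s}2}\mathcal N\phi(x).$$
\end{lemma}

\begin{proof}
The first bound is the maximal theorem. For $t\le\TT$, the kernel of $(1+(-\Delta)^{(1-s)/2})e^{t\Delta}$ is bounded at the point $z$ by
$$Ct^{-\frac{1-s}2}\,t^{-1}\big(1+|z|/\sqrt t\big)^{-2-\nu},$$
with $\nu=1-s$ if $s<1$, and $\nu=1$ if $s=1$. Translating $z$ by at most $\lambda\sqrt t$ changes this bound only by a constant factor. The function $t^{-1}(1+|z|/\sqrt t)^{-2-\nu}$ is radially decreasing, with a finite integral independent of $t$. So its convolution with $|\phi_1|$ is bounded by $C\mathcal M\phi_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{CDS} G. Cianfarani Carnevale, D. Donatelli and S. Spirito, \emph{Global existence and uniqueness of strong solutions for a phase transition model in atmospheric dynamics}, arXiv:2605.11754.

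\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

\bibitem{DP} R. Danchin and M. Paicu, \emph{Les th\'eor\`emes de Leray et de Fujita--Kato pour le syst\`eme de Boussinesq partiellement visqueux}, Bull. Soc. Math. France \textbf{136} (2008), 261--309.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{FMP} D. M. W. Frierson, A. J. Majda and O. M. Pauluis, \emph{Large scale dynamics of precipitation fronts in the tropical atmosphere: a novel relaxation limit}, Commun. Math. Sci. \textbf{2} (2004), 591--626.

\bibitem{Hoff} D. Hoff, \emph{Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow}, SIAM J. Math. Anal. \textbf{37} (2006), 1742--1760.

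\bibitem{LT} J. Li and E. S. Titi, \emph{A tropical atmosphere model with moisture: global well-posedness and relaxation limit}, Nonlinearity \textbf{29} (2016), 2674--2714; arXiv:1507.05231.

\bibitem{LTdry} J. Li and E. S. Titi, \emph{Global well-posedness of strong solutions to a tropical climate model}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 4495--4516; arXiv:1504.05285.

\bibitem{MS} A. J. Majda and P. E. Souganidis, \emph{Existence and uniqueness of weak solutions for precipitation fronts: a novel hyperbolic free boundary problem in several space variables}, Comm. Pure Appl. Math. \textbf{63} (2010), 1351--1361.

\bibitem{Sk} A. V. Skorokhod, \emph{Stochastic equations for diffusion processes in a bounded region}, Theory Probab. Appl. \textbf{6} (1961), 264--274.

\bibitem{Ye} Z. Ye, \emph{Global regularity of 2D tropical climate model with zero thermal diffusion}, arXiv:1905.05338.

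\bibitem{YZ} B. Yuan and Y. Zhang, \emph{Existence and uniqueness of local weak solution of $d$-dimensional tropical climate model without thermal diffusion in inhomogeneous Besov space}, arXiv:2012.13150.

\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\end{thebibliography}

\end{document}
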